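\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}(2d,\mathbb{R})}
\newcommand{\Sym}{\mathrm{Sym}(d)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\kr}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\we}{\mathord{\wedge}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Undamped perturbations of Mathieu equations]
{Undamped perturbations of coupled Mathieu equations of large period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Mathieu equations with any number of degrees of freedom and period $T\to\infty$, we determine all the Floquet exponents that a small change of the excitation can produce. They are described by majorization inequalities, in which equality is forced only by dominated splittings. No damping is added, the period is kept, the perturbation is $C^\infty$-small and the resulting multipliers are real. Making the multipliers real and moving them off the unit circle costs $O(1/T)$, and this rate is optimal. The underlying results on periodic symplectic cocycles answer two questions of Buzzi, Crovisier and Fisher.
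\end{abstract}

\maketitle

\emph{keywords:} Mathieu equation, characteristic multipliers, symplectic cocycles, dominated splitting.

\section{Introduction}

\subsection{Coupled Mathieu equations}

Let $\Sym$ be the space of real symmetric $d\times d$ matrices. A system of $d$ oscillators with frequency matrix $\Omega\in\Sym$, excited with strength $\epsilon>0$ by a $T$-periodic function $\Psi\colon\R\to\Sym$, obeys the \emph{coupled Mathieu equation}
\begin{equation}\label{ME}
\ddot y+Q(t)y=0,\qquad Q(t)=\Omega^2+\epsilon\Psi(t),\quad y\in\R^d.
\end{equation}
For $d=1$ and large $T$, Bessa \cite[Theorem 1]{B} proved an alternative. Either the equation is hyperbolic with uniform strength, or it becomes parabolic after a small change of $\Psi$ and the addition of a small damping term $\Gamma(t)\dot y$.

Here $d$ is arbitrary and damping is not allowed. A perturbation replaces $Q$ by $Q+W$, where $W\colon\R\to\Sym$ has the same period $T$. Thus $\Omega$ and $\epsilon$ stay fixed and only $\Psi$ changes. We ask which growth rates of solutions can be obtained in this way.

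\subsection{The associated linear differential system}

Let $\mathcal H(K,T)$ be the set of measurable $T$-periodic maps $Q\colon\R\to\Sym$ with $\|Q(t)\|\le K$. In the variable $x=(y,\dot y)$, equation (\ref{ME}) reads
\begin{equation}\label{LDS}
\dot x=\begin{pmatrix}0&\Id\\-Q(t)&0\end{pmatrix}x .
\end{equation}
Its transition matrices $\Phi_Q(t,s)$ lie in the group $\Sp$ that preserves
$$[u,v]=\langle Ju,v\rangle,\qquad J=\begin{pmatrix}0&-\Id\\ \Id&0\end{pmatrix}.$$
The \emph{multipliers} are the eigenvalues of $\Phi_Q(T,0)$. Their moduli are $e^{\pm T\lambda_i}$, where the vector of \emph{exponents} $\lambda(Q)=(\lambda_1,\dots,\lambda_d)$ lies in
$$\Ch=\{\mu\in\R^d:\mu_1\ge\dots\ge\mu_d\ge0\}.$$
We use the maximum norm on $\Ch$ and put $\sigma_k(\mu)=\mu_1+\dots+\mu_k$. We write $\mu\preceq\lambda$ if $\sigma_k(\mu)\le\sigma_k(\lambda)$ for $1\le k\le d$.

\subsection{Dominated splitting}

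Let $1\le k\le d$ and $\ell\ge1$, and put $\m(L)=\|L^{-1}\|^{-1}$. We say that $Q$ is \emph{$\ell$-dominated at $k$} if there is an invariant $T$-periodic splitting $\R^{2d}=F_s\oplus G_s$, with $\dim F_s=k$, such that
\begin{equation}\label{dom}
\|\Phi_Q(s+t,s)|_{G_s}\|\le \ell e^{-t/\ell}\,\m(\Phi_Q(s+t,s)|_{F_s})\qquad(s\in\R,\ t\ge0).
\end{equation}
For $d=1$ this amounts to uniform hyperbolicity. We use two standard facts \cite[Appendix B]{BDV}: the angle between $F$ and $G$ is bounded below, and all sufficiently close systems are $\ell'$-dominated at $k$. The constants involved depend only on $d$, $K$ and $\ell$.

\subsection{Periodic cocycles and earlier results}

A \emph{cocycle of period $n$} is a family $A=(A_j)_{j\in\mathbb Z/n}$ in $\Sp$. We write $A_j^m=A_{j+m-1}\cdots A_j$ and call $A_0^n$ the \emph{monodromy}. Eigenvalues, exponents $\lambda(A)$ and domination are defined as above, with integer time. The cocycle is \emph{$K$-bounded} if all $\|A_j\|\le K$. A path $g(s)$ in $\Sp$ has length $\int\|g^{-1}g'\|\,ds$. This defines a left-invariant distance, and we set $\dist(A,B)=\max_j\dist(A_j,B_j)$.

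For cocycles in $\mathrm{GL}(d,\R)$ the effect of perturbations is understood. Following Ma\~n\'e \cite{M} and Bonatti--Crovisier \cite[Lemma 6.6]{BC}, Bonatti, Gourmelon and Vivier \cite{BGV} made the eigenvalues real and, in the absence of domination, of equal modulus. Bochi and Bonatti \cite{BB} then described all attainable exponents.

For $d\ge2$ those perturbations are not symplectic. The symplectic results of \cite{HT,SX} create elliptic orbits, but do not prescribe the orbit that is perturbed. The closest work is that of Buzzi, Crovisier and Fisher. In \cite[\S1]{BCF} they consider a symplectic cocycle of large \emph{given} period without strong domination, and ask whether a small perturbation can make
\begin{enumerate}
\item[(Q1)] all eigenvalues real;
\item[(Q2)] all stable, and all unstable, eigenvalues of equal moduli.
\end{enumerate}
They obtain (Q1) for hyperbolic cocycles, along a path with constant moduli, and leave the general case open \cite[Remark 4.3]{BCF}. They obtain (Q2) only after passing to a possibly unbounded multiple of the period.

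A further difficulty is that we may change only $Q$. Contreras \cite{C} realized small symplectic perturbations through the coefficient of a Jacobi equation under a nondegeneracy condition. Lazrag, Rifford and Ruggiero \cite{LRR} removed that condition, but a perturbation of size $\varepsilon$ then costs $O(\sqrt\varepsilon)$.

\subsection{Statement of the results}

\begin{maintheorem}\label{T1}
Given $d,K,r$ and $\delta>0$, there is $\ell$ with the following property. Let $T\ge\ell$ and $Q\in\mathcal H(K,T)$. Let $\mu\in\Ch$ satisfy $\mu\preceq\lambda(Q)$, with $\sigma_k(\mu)=\sigma_k(\lambda(Q))$ whenever $Q$ is $\ell$-dominated at $k$. Then there is a smooth $T$-periodic $W$ with $\|W\|_{C^r}<\delta$ such that all multipliers of $Q+W$ are real and $\lambda(Q+W)=\mu$.
\end{maintheorem}

Let $k$ be the largest index at which $Q$ is $\ell$-dominated, with $k=0$ if there is none. The choice $\mu=(\lambda_1,\dots,\lambda_k,0,\dots,0)$ makes the $2(d-k)$ central multipliers equal to $\pm1$. For $d=1$ this is the alternative of \cite{B}, without damping.

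Exponents can sometimes be increased as well, and the next result gives the full range. Consider $Q_\nu\in\mathcal H(K,T_\nu)$ with $T_\nu\to\infty$. After passing to a subsequence, the limits
\begin{equation}\label{star}
\sigma_k^*=\lim_{m\to\infty}\lim_{\nu\to\infty}\frac1{mT_\nu}\int_0^{T_\nu}\log\|\we^k\Phi_{Q_\nu}(s+m,s)\|\,ds
\end{equation}
exist. We may also assume that each index $k$ is either \emph{dominated} (all $Q_\nu$ are $\ell$-dominated at $k$, for one $\ell$) or \emph{free} (for each $\ell$, only finitely many are).

\begin{maintheorem}\label{T2}
For such a sequence and $\mu\in\Ch$, the following are equivalent.
\begin{enumerate}
\item $\lambda(Q_\nu+W_\nu)\to\mu$ for some perturbations with $\|W_\nu\|_\infty\to0$.
\item $\sigma_k(\mu)\le\sigma_k^*$ for all $k$, with equality at the dominated indices.
\item There are smooth perturbations $W_\nu$, tending to $0$ in every $C^r$ norm, such that $Q_\nu+W_\nu$ has real multipliers and exponents exactly $\mu$ for all large $\nu$.
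\end{enumerate}
\end{maintheorem}

When the exponents move only slightly, the cost is explicit.

\begin{maintheorem}\label{T3}
Given $d$ and $K$, there are positive constants $c,C_0,C_1,\dots$ with the following property. Let $Q\in\mathcal H(K,T)$ and $\mu\in\Ch$ satisfy
$$\varepsilon:=T^{-1}+|\mu-\lambda(Q)|\le c.$$
Then there is a smooth $T$-periodic $W$, with $\|W\|_{C^r}\le C_r\varepsilon$ for every $r$, such that $Q+W$ has real multipliers and $\lambda(Q+W)=\mu$.
\end{maintheorem}

The rate $1/T$ is optimal for every $d$ (Example \ref{sharp}). It also allows us to treat all long closed orbits of a flow with one function on the base. A continuous map $Q\colon X\to\Sym$ defines an equation over each closed orbit of a flow $\varphi^t$ on $X$, with coefficient $Q(\varphi^t(p))$. Rest points are not counted as closed orbits.

\begin{maintheorem}\label{T4}
Let $\varphi^t$ be a continuous flow on a compact metric space $X$, with finitely many closed orbits of period below any given bound. Let $Q\colon X\to\Sym$ be continuous. For every large $T$ there is a continuous $W\colon X\to\Sym$, with $\|W\|_\infty\le C/T$, such that $Q+W$ has $2d$ distinct real multipliers, none of modulus one, over every closed orbit of period at least $T$. Here $C$ depends only on $d$ and $\|Q\|_\infty$.
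\end{maintheorem}

These theorems rest on the following statement about cocycles. A matrix is called \emph{unitary} if it is both symplectic and orthogonal.

\begin{maintheorem}\label{T5}
\emph{(a)} For any cocycle $A$ of period $n$ there are paths of unitary matrices $U_j(s)$, $0\le s\le1$, starting at $\Id$ and of length at most $2\pi/n$, such that the eigenvalues of $(A_jU_j(s))$ have constant moduli and are real at $s=1$.

\emph{(b)} Given $d,K$ and $\varepsilon>0$, there is $\ell$ with the following property. Let $A$ be $K$-bounded of period $n\ge\ell$. Let $\mu\in\Ch$ satisfy $\mu\preceq\lambda(A)$, with $\sigma_k(\mu)=\sigma_k(\lambda(A))$ whenever $A$ is $\ell$-dominated at $k$. Then some cocycle $B$ of period $n$, with $\dist(A,B)<\varepsilon$, has real eigenvalues and $\lambda(B)=\mu$.
\end{maintheorem}

Part (a) answers (Q1), in the form left open in \cite[Remark 4.3]{BCF}, with a bound independent of the dimension and of the matrices. Part (b), with all $\mu_i$ equal to $\sigma_d(\lambda(A))/d$, answers (Q2). In (b) we obtain neither an explicit $\ell$ nor a path along which the exponents are controlled; \cite{BB} provides such paths in $\mathrm{GL}(d,\R)$.

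The form of Theorems \ref{T1} and \ref{T2} is modelled on \cite{BB}, but we lower the exponents by a different method. We find a point of the orbit where the norm of the $k$-th exterior power of the monodromy is much larger than its spectral radius, and we adjust the coefficients of the characteristic polynomial there.

For $d=1$, the rate $1/T$ reflects the classical bound on the length of stability bands (see \cite[Lemma 2.4]{A} for the discrete version). The recent preprint \cite[\S2]{P} deforms periodic linear systems into hyperbolic ones by general Hamiltonian perturbations, within an induction over periodic orbits. The point of Theorems \ref{T3} and \ref{T4} is that only $Q$ changes and that the multipliers are real, with prescribed moduli in Theorem \ref{T3}.

\section{Constructing the perturbations}

\subsection{Invariant subspaces and flags}

Write $F^\circ=(JF)^\perp$ for the symplectic orthogonal of a subspace $F$. A subspace invariant under the monodromy generates an invariant family $F_j=A_0^jF$, and we often omit $j$. A quotient $F'/F$ is identified with the orthogonal complement $F'\ominus F$.

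Let $F$ be invariant and isotropic. The eigenvalues of $A$ are those on $F$, their inverses, and those on $F^\circ/F$. The space $H=F^\circ\ominus F$ is $J$-invariant, so in unitary bases of the $H_j$ the quotient is again a symplectic cocycle. We call it the \emph{reduced cocycle}. We extend perturbations in two ways.
\begin{enumerate}
\item[(E1)] A unitary map of $H$ is extended by the identity on $F\oplus JF$.
\item[(E2)] If $F\subset F'$ are invariant and isotropic, an orthogonal map $g$ of $P=F'\ominus F$ is extended by $JgJ^{-1}$ on $JP$ and by the identity on $(P\oplus JP)^\perp$.
\end{enumerate}
Both extensions are unitary and preserve lengths of paths. The first acts trivially on $F$, and the second on $F$ and on $(F')^\circ/F'$.

A \emph{flag} is a chain $F^1\subset\dots\subset F^{2d}$ with $\dim F^i=i$ and $F^{2d-i}=(F^i)^\circ$. Unit vectors $f_i\in F^i\ominus F^{i-1}$, $i\le d$, give an \emph{adapted} orthonormal basis
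$$f_1,\dots,f_d,Jf_d,\dots,Jf_1.$$
Hence the unitary group acts transitively on flags. For $h\in\R^d$, the \emph{stretch by $h$} along the flag multiplies $f_i$ by $e^{h_i}$ and $Jf_i$ by $e^{-h_i}$. It is symplectic, preserves the flag, and lies within $|h|$ of $\Id$.

\begin{lemma}\label{stretch}
A cocycle $A$ with real eigenvalues has an invariant flag. For each $\mu\in\Ch$ there is a cocycle $B$ with real eigenvalues, $\lambda(B)=\mu$ and $\dist(A,B)\le|\mu-\lambda(A)|$.
\end{lemma}

\begin{proof}
Obtain $F^i$ from $F^{i-1}$ by adding an eigenline of $(F^{i-1})^\circ/F^{i-1}$ whose eigenvalue has largest modulus. The exponent on $F^i/F^{i-1}$ is then $\lambda_i(A)$. Multiply each $A_j$ on the right by the stretch by $\mu-\lambda(A)$ along the flag at time $j$.
\end{proof}

\subsection{Inducing real eigenvalues}

We combine the rotations of \cite{BC} with Krein's theory (see \cite{YS}), recalling what is needed. On $\mathbb C^{2d}$ put $\kr(u,v)=-i\langle Ju,v\rangle$, where the product is linear in its first argument. This Hermitian form is invariant under $\Sp$, and $|\kr(v,v)|\le|v|^2$.

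Call $M\in\Sp$ \emph{definite} if $\kr(v,v)\ne0$ for every eigenvector $v$. This is an open condition. For real $a,b$, the number $\kr(a+ib,a+ib)$ vanishes exactly when $[a,b]=0$. So a matrix that is not definite has a nonzero invariant isotropic subspace. Consequently, if $F$ is a maximal invariant isotropic subspace, then either $F$ is Lagrangian or the reduced monodromy is definite.

Let $M$ be definite and $Mv=\zeta v$. Invariance of $\kr$ gives $|\zeta|=1$. Moreover $\zeta\neq\pm1$, because $\kr(v,v)=0$ for real $v$. There are no Jordan blocks, since $Mw=\zeta w+v$ would give $\kr(w,v)=\kr(w,v)+\bar\zeta\,\kr(v,v)$. The eigenspaces are $\kr$-orthogonal, and $\kr$ has a constant sign on each. Call $\zeta$ \emph{positive} if that sign is positive. Let $\tau(M)\in(0,\pi)$ be the largest counterclockwise angle from a positive eigenvalue to the next point of $\{1,-1\}$. We need one observation.
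\begin{enumerate}
\item[($*$)] Let definite matrices $M_i$ converge to $M_*$. If $M_*$ has a generalized eigenvector $v$ for $\zeta$ with $\kr(v,v)>0$, then $\zeta$ is a limit of positive eigenvalues of the $M_i$.
\end{enumerate}
Indeed, the spectral projection of $v$ associated with the eigenvalues of $M_i$ near $\zeta$ converges to $v$, so one of those eigenvalues is positive. Conversely, if $M_*$ is definite, a limit of positive eigenvalues is positive. Thus $\tau$ is continuous on definite matrices.

\begin{lemma}\label{lagr}
Let $A$ have definite monodromy $M$. There are unitary paths $U_j(s)$, starting at $\Id$ and of length at most $\tau(M)/n$, such that the eigenvalues of $(A_jU_j(s))$ stay on the unit circle and the final cocycle has an invariant Lagrangian subspace.
\end{lemma}

\begin{proof}
We use induction on $d$. Let $M(s)$ be the monodromy of $(A_je^{sJ})$, and let $P_j(s)$ be the product of its first $j$ factors. Then
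$$M(s)^{-1}M'(s)=\sum_{j=0}^{n-1}P_j^{-1}JP_j.$$
Let $[0,s_*)$ be the maximal interval on which $M(s)$ is definite. Outside a discrete set of parameters, the eigenvalues $e^{i\theta(s)}$ and eigenvectors $v(s)$ can locally be chosen analytic \cite[Chapter II, \S1]{K}. Differentiate $Mv=e^{i\theta}v$ and pair the result with $Mv$ by means of $\kr$. Since $\kr(Ju,u)=i|u|^2$, we get
$$\theta'\,\kr(v,v)=\sum_{j=0}^{n-1}|P_jv|^2\ge n\,|\kr(v,v)|.$$
Positive eigenvalues therefore turn counterclockwise with speed at least $n$. Hence $\tau(M(s))\le\tau(M)-ns$ on $[0,s_*)$, and $s_*\le\tau(M)/n$.

The matrix $M(s_*)$ is not definite. Take a maximal invariant isotropic subspace $F\ne0$ for it. If $F$ is Lagrangian, we are done. Otherwise the reduced monodromy $\widehat M$ is definite. Each of its eigenvectors lifts to a generalized eigenvector of $M(s_*)$ with the same value of $\kr$. By ($*$), $\tau(\widehat M)\le\tau(M)-ns_*$. Apply the induction hypothesis to the reduced cocycle and extend by (E1). The total length is at most $s_*+\tau(\widehat M)/n\le\tau(M)/n$.
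\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(a)]
Reduce by a maximal invariant isotropic subspace. By Lemma \ref{lagr} and (E1), paths of length at most $\pi/n$, with constant moduli, produce an invariant Lagrangian $L$. Choose invariant subspaces $0=E^0\subset\dots\subset E^p=L$ whose successive quotients are lines, or planes with nonreal eigenvalues.

On such a plane the monodromy has positive determinant, so the fibres can be given orientations that all the maps preserve. Dividing each map by the square root of its determinant gives a cocycle in $\mathrm{SL}(2,\R)$ with definite monodromy. Lemma \ref{lagr}, with $d=1$, makes its eigenvalues real by rotations of angle at most $\pi/n$, without changing their moduli.

The extensions (E2) for different planes act on orthogonal subspaces and preserve every $E^i$. We perform them simultaneously, which adds at most $\pi/n$ to the length.
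\end{proof}

\subsection{Inducing a large norm}

A \emph{large period system} is a sequence of cocycles with a common bound and with periods $n\to\infty$. We omit the index of the sequence and pass to subsequences freely. A \emph{perturbation} of the system is a sequence of cocycles $B$, defined along a subsequence, with $\dist(A,B)\to0$. Free and dominated indices are defined as in the Introduction, and they remain so after perturbation.

A vector $\mu$ is \emph{attainable} if $\lambda(B)\to\mu$ for some perturbation. By a diagonal argument, the attainable vectors form a closed set.

We say that $\lambda\in\Ch$ has a \emph{gap at $k$} if $\lambda_k>\lambda_{k+1}$, where $\lambda_{d+1}=-\lambda_d$. We write $\rho$ for the spectral radius. The next lemma uses shears, in the spirit of \cite{M}.

\begin{lemma}\label{large}
Suppose that $\lambda(A)\to\lambda$, that $\lambda$ has a gap at $k$, and that $k$ is free. After a perturbation that keeps the eigenvalues, and a change of the time origin, the monodromies $M$ satisfy $\rho(\we^kM)/\|\we^kM\|\to0$.
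\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and a cocycle $A$ far along the sequence. Put $M=A_0^n$ and $\rho=\rho(\we^kM)$. Suppose that
\begin{equation}\label{hyp}
\|\we^kB_j^n\|\le\rho/\varepsilon
\end{equation}
for all $j$ and all $B$ with the eigenvalues of $A$ and $\dist(A,B)\le2\varepsilon$. We show that $A$ is $\ell$-dominated at $k$, with $\ell=\ell(d,\varepsilon)$. Since $k$ is free, this can happen only finitely often, and the lemma follows by letting $\varepsilon\to0$.

Let $F$ be the invariant subspace of the $k$ eigenvalues of largest modulus. It is isotropic, since these moduli exceed $1$. Let $G$ be its invariant complement, and $\Pi_j$ the projection onto $F_j$ along $G_j$.

The matrix $\we^kA_j^n/\rho$ has norm at most $1/\varepsilon$. It has a simple eigenvalue $\zeta_0=\pm1$, and its other eigenvalues $\zeta$ have modulus at most $1/2$. The spectral projection for $\zeta_0$ is
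$$\we^k\Pi_j=\prod_\zeta\frac{\we^kA_j^n/\rho-\zeta}{\zeta_0-\zeta},$$
so its norm is at most some $C=C(d,\varepsilon)\ge1$.

If a linear map $R\colon\R^{2d}\to F$ is the identity on $F$, then $\|R\|\le\|\we^kR\|$. To see this, evaluate $\we^kR$ on $z\wedge f_2\wedge\dots\wedge f_k$, with orthonormal $f_i\in F$ perpendicular to $Rz$. In particular $\|\Pi_j\|\le C$.

For $0\le m<n$ take unit vectors $a_m\in F_m$ and $b_m\in F_m^\circ$, and put
$$N_mv=[b_m,v]\,a_m+[a_m,v]\,b_m.$$
Then $N_m$ belongs to the symplectic Lie algebra, $N_m^2=0$, $N_mF_m=0$ and $N_mF_m^\circ\subset F_m$. For $x\in\{\pm1\}^n$, the cocycle $B_m=A_m(\Id+\varepsilon x_mN_m)$ therefore satisfies (\ref{hyp}). The map
$$R(x)=(M|_{F})^{-1}\Pi_0B_0^n$$
is the identity on $F_0$, so $\|R(x)\|\le\|\we^kR(x)\|\le C/\varepsilon$. It is affine in each $x_m$, and the coefficient of the monomial $x_m$ is $\varepsilon R_m$, where
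$$R_m=(A_0^m|_F)^{-1}\Pi_mN_mA_0^m .$$
Distinct square-free monomials are orthonormal on $\{\pm1\}^n$. Averaging the squared Hilbert--Schmidt norm of $R(x)$ gives
\begin{equation}\label{pars}
\sum_{m=0}^{n-1}\|R_m\|^2\le dC^2\varepsilon^{-4}.
\end{equation}

We now choose $a_m$ and $b_m$. Put $w_{j,m}=\|A_j^m|_G\|/\m(A_j^m|_F)$. Take a unit vector $f\in F_0$ for which the functional
$$\phi(u)=\langle(A_0^m|_F)^{-1}\Pi_mu,f\rangle$$
has norm $p=1/\m(A_0^m|_F)$ on $F_m$. Its norm on $\R^{2d}$ is at most $Cp$. Take a unit vector $z\in G_0$ for which $v=A_0^mz$ has norm $\|A_0^m|_G\|$. On $F_m^\circ$ the functional $\psi(u)=[u,v]$ has norm $q=\dist(v,F_m)\ge|v|/C$. We have
$$\langle R_mz,f\rangle=\phi(a_m)\psi(b_m)+\phi(b_m)\psi(a_m).$$
Choose $a_m$ with $\phi(a_m)=p$. If $|\psi(a_m)|\ge q/(2C)$, take $b_m=a_m$. Otherwise take $b_m$ with $\psi(b_m)=q$. In both cases
$$\|R_m\|\ge pq/(2C)\ge w_{0,m}/(2C^2).$$

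The origin was arbitrary, so (\ref{pars}) gives $\sum_{m<n}w_{j,m}^2\le D$ for all $j$, with an integer $D=D(d,\varepsilon)$. If $n>4D$, then for each $j$ some $1\le m\le4D$ has $w_{j,m}\le1/2$. Since $w_{j,m+m'}\le w_{j,m}w_{j+m,m'}$, we conclude that $w_{j,m}\le2\sqrt D\,2^{-m/(4D)}$ for all $j$ and $m$. Thus $A$ is $6D$-dominated at $k$.
\end{proof}

\subsection{Separating the singular values}

In this subsection and the next, matrices are written in the basis $e_1,\dots,e_d,Je_d,\dots,Je_1$. By the Cartan decomposition, after conjugating a cocycle by a unitary matrix we can write its monodromy as
\begin{equation}\label{cartan}
M=V\Sigma,\qquad \Sigma=\mathrm{diag}(\Sigma_1,\dots,\Sigma_{2d}),\quad \Sigma_1\ge\dots\ge\Sigma_{2d}>0,
\end{equation}
with $V$ unitary. Along a subsequence, the limits
$$L_i=\lim\ \we^iM/\|\we^iM\|\qquad(1\le i\le d)$$
exist. For $\mathcal I\subset\{1,\dots,d\}$, call the system \emph{$\mathcal I$-null} if there is a flag whose stabilizer $\mathsf B\subset\Sp$ satisfies
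\begin{equation}\label{null}
\tr(L_i\,\we^ib)=0\qquad(i\in\mathcal I,\ b\in\mathsf B).
\end{equation}
Unitary conjugations preserve this property, since we may assume that they converge.

\begin{lemma}\label{regular}
An $\mathcal I$-null system has an $\mathcal I$-null perturbation for which $\Sigma_p/\Sigma_{p+1}\to\infty$ for all $p<2d$. The perturbation changes each $\log\|\we^iM\|$ by $o(n)$.
\end{lemma}

\begin{proof}
We may assume that each ratio $\Sigma_p/\Sigma_{p+1}$ is bounded or tends to infinity. By induction it suffices to increase the number of divergent ratios when some ratio is bounded.

The divergent ratios cut the coordinates into blocks, symmetrically about the middle. Let $\mathsf P\subset\Sp$ consist of the block lower triangular matrices, and $\mathsf N\subset\mathsf P$ of those with identity diagonal blocks. For $u\in\mathsf N$ we have $\Sigma u\Sigma^{-1}\to\Id$, uniformly on compact sets. Hence $L_i\we^iu=L_i$, and (\ref{null}) holds also for the group
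$$\mathsf B'=\mathsf N(\mathsf B\cap\mathsf P).$$
This group is the stabilizer of a flag $E$ (compare \cite[\S4]{BT}). Indeed, by the Bruhat decomposition, after a conjugation in $\mathsf P$ the group $\mathsf B$ is triangular for some ordering of the coordinates. Then $\mathsf B'$ is triangular for the ordering that sorts first by blocks and uses the previous ordering within each block.

Fix $m\ge1$. For $0\le j<m$, multiply $A_j$ on the right by the stretch by $m^{-1/2}(d,d-1,\dots,1)$ along the flag $A_0^jE$. This moves the cocycle by at most $d/\sqrt m$. The new monodromy is $Mg$, where $g\in\mathsf B'$ has eigenvalues $e^{\pm\sqrt m},\dots,e^{\pm d\sqrt m}$.

For fixed $m$, the matrices $g$ stay in a compact set along the sequence. So $\log\|\we^iM\|$ changes by a bounded amount, and the new normalized limits satisfy (\ref{null}) with $\mathsf B'$. Write $g=ug_0$, with $u\in\mathsf N$ and $g_0$ block diagonal. Since
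$$\Sigma g=(\Sigma u\Sigma^{-1})\,\Sigma g_0,$$
the singular values of $Mg$ are asymptotic to those of the blocks of $\Sigma g_0$. The ratios between different blocks still diverge. On a block of size at least two, $g_0$ has condition number at least $e^{\sqrt m}$, while that of $\Sigma$ is at most a constant $C$ independent of $m$. On that block $\Sigma g_0$ has condition number at least $e^{\sqrt m}/C$.

Now let $m\to\infty$ sufficiently slowly along the sequence. The old divergent ratios persist and a new one appears. Condition (\ref{null}) for the fixed group $\mathsf B'$ is closed, so it persists too.
\end{proof}

\subsection{Lowering the exponents}

Let $\Delta_i$ denote the leading principal $i\times i$ minor. The next lemma is a consequence of the Bruhat decomposition. Its use of a word with distinct letters recalls Steinberg's cross-section \cite{S}, and the substitution in its proof is a standard one (compare \cite{MR}).

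\begin{lemma}\label{bruhat}
Let $Y\in\Sp$ and $\mathcal I=\{i\le d:\Delta_i(Y)=0\}$. Arbitrarily near $Y$ there are points of $\Sp$ at which the functions $\Delta_i$, $i\in\mathcal I$, vanish and have linearly independent differentials on $\Sp$.
\end{lemma}

\begin{proof}
Let $\mathsf B^+$ and $\mathsf B^-$ be the upper and lower triangular subgroups. For $b^\pm\in\mathsf B^\pm$,
\begin{equation}\label{minors}
\Delta_i(b^-gb^+)=\Delta_i(b^-)\Delta_i(g)\Delta_i(b^+).
\end{equation}
For $i\le d$, embed $\mathrm{SL}(2,\R)$ in $\Sp$ on the coordinates $i,i+1$, with the dual action on the mirror coordinates if $i<d$. Let $r_i(\theta)$ and $y_i$ be the images of the rotation by $\theta$ and of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The matrices $s_i=r_i(\pi/2)$ represent the simple reflections of the Weyl group. Thus $Y\in\mathsf B^-w\mathsf B^+$ for a reduced word $w$ in the $s_i$. Let $\mathcal I'$ be the set of indices occurring in $w$. Let $c$ be the subword that keeps only the last occurrence of each letter.

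For $i'\ne i$, the matrix $r_{i'}(\theta)$ preserves the span of the first $i$ basis vectors, with determinant one, and also its orthogonal complement. So if each $s_i$ in $c$ is replaced by $r_i(\theta_i)$, the product has $\Delta_i=\cos\theta_i$ for $i\in\mathcal I'$. By (\ref{minors}), these minors vanish and have independent differentials at every point of $\mathsf B^-c\mathsf B^+$. Also $\Delta_i(Y)\ne0$ for $i\notin\mathcal I'$. It remains to show that $w$ lies in the closure of $\mathsf B^-c\mathsf B^+$. The same then holds for $Y$, and $\mathcal I'=\mathcal I$.

In $w$, replace every occurrence of each $s_i$ except the last by $y_i$, and call the product $g$. Conjugating $y_i$ by a word in the $s_{i'}$, $i'\ne i$, leaves it lower triangular. Hence $g\in\mathsf B^-c$. On the other hand, $y_i\in\mathsf B^+s_i\mathsf B^+$ and $w$ is reduced. Hence $g=uwb$ with $u,b\in\mathsf B^+$ and $u$ unipotent. For diagonal $t\in\Sp$,
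$$tut^{-1}w=t\,g\,b^{-1}(w^{-1}t^{-1}w)\in\mathsf B^-c\mathsf B^+ .$$
We finish by choosing $t$ so that $tut^{-1}\to\Id$.
\end{proof}

\begin{lemma}\label{concave}
If $\mu,\lambda\in\Ch$, $\mu\preceq\lambda$ and $\mu\ne\lambda$, then $\lambda$ has a gap at some $k$ with $\sigma_k(\mu)<\sigma_k(\lambda)$.
\end{lemma}

\begin{proof}
Take the least $k$ that maximizes $\sigma_k(\lambda)-\sigma_k(\mu)$. If $k<d$, then $\lambda_k>\mu_k\ge\mu_{k+1}\ge\lambda_{k+1}$. If $k=d$, then $\lambda_d>\mu_d\ge0$.
\end{proof}

We can now lower one partial sum while keeping all the others.

\begin{proposition}\label{one}
Suppose that $\lambda(A)\to\lambda$, that $\lambda$ has a gap at $k$, and that $k$ is free. If $\lambda'\in\Ch$ satisfies $\sigma_k(\lambda')\le\sigma_k(\lambda)$ and $\sigma_i(\lambda')=\sigma_i(\lambda)$ for $i\ne k$, then $\lambda'$ is attainable.
\end{proposition}

\begin{proof}
Apply Theorem \ref{T5}(a) and then Lemma \ref{large}. The eigenvalues are now real, and we may assume that all the ratios $\rho(\we^iM)/\|\we^iM\|$ converge. Let $\mathcal I_0$ be the set of indices for which the limit is zero. It contains $k$. We have
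\begin{equation}\label{norms}
\tfrac1n\log\|\we^iM\|\ge\sigma_i(\lambda)+o(1),\quad\text{with equality if }i\notin\mathcal I_0 .
\end{equation}
Take invariant flags whose adapted bases converge. In the exterior basis given by the limit, $L_i$ is strictly triangular for $i\in\mathcal I_0$. So the system is $\mathcal I_0$-null. Apply Lemma \ref{regular}, which preserves (\ref{norms}).

Write the new monodromies as in (\ref{cartan}), with $V\to Y$. Since all ratios of consecutive singular values diverge,
\begin{equation}\label{limit}
\frac{\tr\we^i(Mh)}{\|\we^iM\|}=\frac{\tr\we^i(\Sigma hV)}{\Sigma_1\cdots\Sigma_i}\longrightarrow\Delta_i(hY)
\end{equation}
as polynomials in $h$. By (\ref{null}) with $b=\Id$, the set $\mathcal I=\{i\le d:\Delta_i(Y)=0\}$ contains $\mathcal I_0$.

Fix $\varepsilon>0$. By Lemma \ref{bruhat} there is $h_0$, within $\varepsilon$ of $\Id$, at which the map $h\mapsto(\Delta_i(hY))_{i\in\mathcal I}$ vanishes and is a submersion. We take $h_0$ so close to $\Id$ that $\Delta_i(h_0Y)\ne0$ for $i\notin\mathcal I$. The numbers
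$$c_i=\tfrac1n\min\{e^{n\sigma_i(\lambda')},\|\we^iM\|\}$$
are $o(\|\we^iM\|)$. By (\ref{limit}) and the implicit function theorem, there are symplectic matrices $h\to h_0$ with $\tr\we^i(Mh)=c_i$ for all $i\in\mathcal I$. For $i\notin\mathcal I$, the number $|\tr\we^i(Mh)|$ is comparable to $\|\we^iM\|$. In view of (\ref{norms}),
$$\tfrac1n\log|\tr\we^i(Mh)|\to\sigma_i(\lambda')\qquad(1\le i\le d).$$

Replace $A_0$ by $A_0h$, and let $\lambda''$ be any limit of the resulting exponents. A trace is bounded by the dimension times the spectral radius, so $\lambda'\preceq\lambda''$. If $\lambda''$ has a gap at $i$, one eigenvalue of $\we^i(Mh)$ is exponentially larger than the others, so $\sigma_i(\lambda')=\sigma_i(\lambda'')$. Lemma \ref{concave} gives $\lambda''=\lambda'$. A diagonal argument with $\varepsilon\to0$ ends the proof.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $\lambda(A)\to\lambda$. Let $\mu\in\Ch$ satisfy $\mu\preceq\lambda$, and suppose that every $k$ with $\sigma_k(\mu)<\sigma_k(\lambda)$ is free. Then $\mu$ is attainable.
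\end{proposition}

\begin{proof}
The attainable vectors $\eta$ with $\mu\preceq\eta\preceq\lambda$ form a nonempty compact set. Choose one that minimizes $\sum_k\sigma_k(\eta)$. If $\eta\ne\mu$, then by Lemma \ref{concave} it has a gap at some $k$ with $\sigma_k(\mu)<\sigma_k(\eta)$. This index is free.

Subtract a small $t>0$ from $\eta_k$ and, if $k<d$, add it to $\eta_{k+1}$. The new vector lies in $\Ch$, still majorizes $\mu$, and is attainable by Proposition \ref{one}. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(b)]
Suppose that there is a counterexample $(A^{(\ell)},\mu^{(\ell)})$ for every integer $\ell$. Along a subsequence, $\lambda(A^{(\ell)})\to\lambda$ and $\mu^{(\ell)}\to\mu$. If $\sigma_k(\mu)<\sigma_k(\lambda)$, then for large $\ell$ the cocycle $A^{(\ell)}$ is not $\ell$-dominated at $k$, so $k$ is free. By Proposition \ref{lower}, $\mu$ is attainable. Theorem \ref{T5}(a) and Lemma \ref{stretch} then give real eigenvalues and exponents exactly $\mu^{(\ell)}$, at a distance from $A^{(\ell)}$ that tends to zero. This is a contradiction.
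\end{proof}

\subsection{Raising the exponents}

For a large period system put
$$\alpha_k(m)=\frac1{mn}\sum_{j=0}^{n-1}\log\|\we^kA_j^m\|.$$
Along a subsequence these numbers converge for every $m$. By subadditivity their limits converge, as $m\to\infty$, to numbers $\sigma_k^*$. Perturbations do not change these limits. The next statement corresponds to \cite[Theorem 3]{BB}. Its proof inserts matrices in general position, as in \cite{AMS}.

\begin{proposition}\label{raise}
Every attainable $\mu$ satisfies $\sigma_k(\mu)\le\sigma_k^*$, with equality if $k$ is dominated. Some attainable $\lambda^*$ has $\sigma_k(\lambda^*)=\sigma_k^*$ for all $k$.
\end{proposition}

\begin{proof}
Cut the period into blocks of length $m$, the last block absorbing the remainder. Submultiplicativity, averaged over the starting point, gives
$$\sigma_k(\lambda(A))\le\alpha_k(m)+O(m/n).$$
If $k$ is dominated, then $\|\we^kA_j^m\|\le C|\det(A_j^m|_F)|$, by (\ref{dom}) and the bound on angles. Averaging over $j$ gives $\alpha_k(m)\le\sigma_k(\lambda(A))+O(1/m)$. Both estimates apply to any perturbation, which proves the first assertion.

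Next we claim that for each $\varepsilon>0$ there is $c>0$ with the following property. For all $P,R\in\Sp$ there are $h,h'$ within $\varepsilon$ of $\Id$ such that, for every $k$,
$$\|\we^k(PhR)\|\ge c\|\we^kP\|\,\|\we^kR\|,\qquad |\tr\we^k(Ph')|\ge c\|\we^kP\|.$$
Otherwise, pass to limits $L_k$ and $L_k'$ of the normalized exterior powers of a sequence of counterexamples. The product of the real analytic functions
$$h\mapsto\|L_k(\we^kh)L_k'\|_{HS}^2,\qquad h\mapsto\tr(L_k\we^kh)\qquad(1\le k\le d)$$
then vanishes near $\Id$. Since $\Sp$ is connected, one of them vanishes identically. Write $P=V_1\Sigma V_2$ and $R=V_3\Sigma'V_4$, with convergent unitary factors. The first function is at least $1$ at $\lim(V_3V_2)^{-1}$, and the second is at least $1$ at $\lim(V_1V_2)^{-1}$. This proves the claim.

Choose a starting point for which the sum of $\log\|\we^k(\text{block})\|$, over all blocks and all $k$, is at least its average. Insert matrices $h$ successively between the blocks, and finally $h'$ at the starting point. We obtain $B$ with $\dist(A,B)\le\varepsilon$ and, for fixed $m$,
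$$\sum_k\sigma_k(\lambda(B))\ge\sum_k\alpha_k(m)-\frac{d\,|\log c|}{m}-o(1).$$
Let $n\to\infty$, then $m\to\infty$, then $\varepsilon\to0$. A diagonal argument gives an attainable $\lambda^*$ with $\sum_k\sigma_k(\lambda^*)\ge\sum_k\sigma_k^*$. By the first assertion, equality holds for each $k$.
\end{proof}

\subsection{Returning to the equation}

We do not need to realize a perturbed cocycle exactly. If it has an invariant flag, we may alter it by unipotent matrices that preserve the flag, since they do not affect the eigenvalues. This freedom avoids the square root in \cite{LRR}. We use the coordinates $(y,\dot y)$ again.

\begin{lemma}\label{control}
Given $d$ and $K$, there are $\varepsilon_0,C>0$ and a finite-dimensional space $\mathcal W\subset C_c^\infty((0,1),\Sym)$ with the following property. Let $Q\colon[0,1]\to\Sym$ be measurable and bounded by $K$, let $E$ be a flag, and let $g\in\Sp$ satisfy $\dist(\Id,g)\le\varepsilon_0$. Then there are $W\in\mathcal W$ and a unipotent $u\in\Sp$ preserving $E$ such that
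$$\Phi_{Q+W}(1,0)=\Phi_Q(1,0)\,g\,u,\qquad\|W\|_\infty\le C\dist(\Id,g).$$
\end{lemma}

\begin{proof}
Let $\mathfrak b\subset\mathfrak{sp}(2d,\R)$ be the stabilizer of $E$, and let $\mathfrak n\subset\mathfrak b$ consist of its nilpotent elements. These spaces are orthogonal for the nondegenerate form $\tr(ZZ')$. Their dimensions $d^2+d$ and $d^2$ add up to that of $\mathfrak{sp}(2d,\R)$. Hence $\mathfrak n^\perp=\mathfrak b$.

Put $\Phi(t)=\Phi_Q(t,0)$ and $\Theta(W,\xi)=\Phi(1)^{-1}\Phi_{Q+W}(1,0)\,e^{\xi}$, for $\xi\in\mathfrak n$. Then $\Theta(0,0)=\Id$ and
$$D\Theta(0,0)(W,\xi)=\int_0^1\Phi(t)^{-1}\begin{pmatrix}0&0\\-W(t)&0\end{pmatrix}\Phi(t)\,dt+\xi .$$
We claim that this map is onto $\mathfrak{sp}(2d,\R)$ when $W$ ranges over $C_c^\infty$. Let $Z$ be orthogonal to its image. Then $Z\in\mathfrak b$, so $Z$ has real eigenvalues. Write
$$Z(t)=\Phi(t)Z\Phi(t)^{-1}=\begin{pmatrix}a&b\\c&-a^{\mathsf T}\end{pmatrix},\qquad b(t),c(t)\in\Sym.$$
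Orthogonality gives $\int\tr(bW)\,dt=0$ for all $W$, so $b=0$. By (\ref{LDS}), almost everywhere
$$\dot b=-a-a^{\mathsf T},\qquad \dot a=c+bQ.$$
Thus $a$ is skew-symmetric. Then $c=\dot a$ is both symmetric and skew-symmetric, so $c=0$. Hence $Z(t)$ is a skew-symmetric matrix with real eigenvalues, and $Z=0$.

It remains to make the choices uniform. Parametrize $E$ and $\mathfrak n$ by the unitary group, and give the set of coefficients $Q$ the weak-$*$ topology. This parameter space is compact. The map $Q\mapsto\Phi\in C^0[0,1]$ is continuous, by the Arzel\`a--Ascoli theorem and uniqueness for the integral equation. Each parameter therefore has a neighbourhood on which one finite-dimensional space of functions $W$ gives surjectivity.

Let $\mathcal W$ be the sum of these spaces over a finite cover. On $\mathcal W\times\mathfrak n$ the differentials have uniformly bounded right inverses. By Gronwall's inequality, the second derivatives of $\Theta$ are uniformly bounded near $(0,0)$. The inverse function theorem now solves $\Theta(W,\xi)=g$ with uniform constants, and we put $u=e^{-\xi}$.
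\end{proof}

For $Q\in\mathcal H(K,T)$ with $T\ge1$, put $n=\lfloor T\rfloor$ and $t_j=jT/n$. The \emph{discretization} of $Q$ is the cocycle $A_j=\Phi_Q(t_{j+1},t_j)$. It is bounded in terms of $K$, and $\lambda(A)=(T/n)\lambda(Q)$. If one of $A$ and $Q$ is $\ell$-dominated at $k$, the other is $\ell'$-dominated at $k$, with $\ell'=\ell'(K,\ell)$.

\begin{proposition}\label{realize}
Let $A$ be the discretization of $Q$. Let $B$ have real eigenvalues and satisfy $\dist(A,B)\le\varepsilon_0$. There is a smooth $T$-periodic $W$ such that the multipliers of $Q+W$ are the eigenvalues of $B$, and
$$\|W\|_{C^r}\le C_r(d,K)\dist(A,B)\qquad\text{for all }r.$$
\end{proposition}

\begin{proof}
Let $(E_j)$ be an invariant flag of $B$. Apply Lemma \ref{control} on $[t_j,t_j+1]$ with $E_j$ and $g=A_j^{-1}B_j$, and put $W=0$ on $[t_j+1,t_{j+1}]$. Then $\Phi_{Q+W}(t_{j+1},t_j)=B_ju_j$. This matrix maps $E_j$ to $E_{j+1}$ and acts as $B_j$ on the successive quotients of the flag. So the eigenvalues agree. The estimates hold because all norms on $\mathcal W$ are equivalent.
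\end{proof}

\subsection{Proofs of Theorems \ref{T1}--\ref{T4}}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\varepsilon<\min\{\varepsilon_0,\delta/C_r\}$, with $C_r$ as in Proposition \ref{realize}. If $\ell$ is large enough, Theorem \ref{T5}(b) applies to the discretization of $Q$ and the vector $(T/n)\mu$. Proposition \ref{realize} then gives $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Theorem \ref{T5}(a) and Lemma \ref{stretch} to the discretization. This gives a cocycle with real eigenvalues and exponents $(T/n)\mu$, at distance at most $2\pi/n+2|\mu-\lambda(Q)|$. Apply Proposition \ref{realize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The discretizations form a large period system with the same free and dominated indices, and $T_\nu/n\to1$. Moving the endpoints of a time interval by a bounded amount changes $\log\|\we^k\Phi_Q\|$ by a bounded amount. Hence the numbers $\sigma_k^*$ in Proposition \ref{raise} are those of (\ref{star}), along any subsequence.

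Under (1), Gronwall's inequality shows that the discretizations of $Q_\nu+W_\nu$ form a perturbation. So (2) follows from Proposition \ref{raise}.

Assume (2). Proposition \ref{raise} gives a perturbation whose exponents tend to $\lambda^*$, and Proposition \ref{lower} then shows that $\mu$ is attainable. This holds for every subsequence, so there is a perturbation with exponents tending to $\mu$ along the whole sequence. Theorem \ref{T5}(a), Lemma \ref{stretch} and Proposition \ref{realize} give (3). Finally, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
List the closed orbits of period at least $T$ as $\gamma_1,\gamma_2,\dots$, with periods $T_1\le T_2\le\cdots$. Choose $r_i>0$ smaller than a third of the distance from $\gamma_i$ to each other $\gamma_j$ with $T_j\le2T_i$. Let $O_i$ be the $r_i$-neighbourhood of $\gamma_i$. Then $O_j$ misses $\gamma_i$ for $i<j$. Moreover, if $i<j$ and $O_i\cap O_j\ne\emptyset$, then $T_j>2T_i$. Consequently,
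\begin{equation}\label{lac}
\sum_{j\ge i,\ p\in O_j}T_j^{-1}\le 2T_i^{-1}\qquad(p\in X).
\end{equation}

We construct continuous $W_i$, supported in $O_i$, with $\|W_i\|_\infty\le2C_0/T_i$. Here $C_0$ comes from Theorem \ref{T3} with $K=\|Q\|_\infty+1$. For large $T$, (\ref{lac}) shows that $Q+W_1+\dots+W_{i-1}$ is bounded by $K$. Let $\lambda$ be its vector of exponents over $\gamma_i$, and apply Theorem \ref{T3} with
$$\mu=\lambda+\frac{1}{dT_i}(d,d-1,\dots,1).$$
This defines $W_i$ on $\gamma_i$, and the new multipliers are real, distinct and off the unit circle. Extend $W_i$ to $X$, with the same bound and with support in $O_i$, using Tietze's theorem, a radial retraction and a cutoff.

By (\ref{lac}), the series $W=\sum_iW_i$ converges uniformly and $\|W\|_\infty\le4C_0/T$. The terms after $W_i$ vanish on $\gamma_i$, so they do not change its multipliers.
\end{proof}

\begin{example}\label{sharp}
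Let $Q=\Id$ and $T\in\pi/2+\pi\mathbb N$. The matrices $\Phi_Q(t,0)$ are orthogonal, and $\Phi_Q(T,0)=\pm J$. If $\|W\|_\infty<(\log2)/T$, then for $0\le s\le1$,
$$\|\Phi_{Q+sW}(T,0)-\Phi_Q(T,0)\|\le e^{T\|W\|_\infty}-1<1 .$$
Since $J$ is normal, every multiplier of $Q+sW$ is at distance less than $1$ from $i$ or $-i$. In particular, none is real.

The sum of the generalized eigenspaces for the upper half-plane therefore varies continuously with $s$. It is $\kr$-orthogonal to the corresponding sum for the lower half-plane, so $\kr$ is nondegenerate on it. The form is definite there at $s=0$, hence for all $s$. Thus all multipliers of $Q+W$ have modulus one.

So, for every $d$, a perturbation of size at least $(\log2)/T$ is needed to create either one real multiplier or one unstable solution.
\end{example}

\end{document}
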